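\documentclass[twoside,centertags]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\map}{\operatorname{map}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\DF}{\mathrm{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Si}{\Sigma^{\infty}}
\newcommand{\Oi}{\Omega^{\infty}}
\newcommand{\Lfin}{L_n^{\mathrm{fin}}}

\numberwithin{equation}{section}

\begin{document}

\title{Comparing stable and unstable localizations}
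\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55P60; Secondary 55P45, 55P47, 55Q51}
\keywords{Localization, $H$-space, smashing localization, Bousfield--Kuhn functor}

\begin{abstract}
Each homotopical localization of pointed spaces gives rise to an exact localization of $p$-local spectra. We prove that, if the former annihilates a finite complex with nonzero mod~$p$ homology, then the latter determines its effect on the mod~$p$ homotopy of all $H$-spaces in high degrees, and we characterize the stable localizations that occur. In the same sense, we classify all localizations of spaces that commute with filtered colimits: they correspond to the smashing localizations of $p$-local spectra that do not annihilate~$H\QQ$. The main step is an unstable form of the smash product theorem. It implies that the Bousfield--Kuhn spectrum $\Phi_jZ$ is $K(j)$-local for every $E(n)$-local space~$Z$, that $\Phi_jL_{K(n)}X\simeq L_{K(j)}\Phi_jX$ for every connected $H$-space $X$ and $1\le j\le n$, and that some nullifications commute with filtered colimits without being generated by maps of finite complexes.
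\end{abstract}

\maketitle

\section{Introduction}

Localizations of spaces are much harder to classify than localizations of spectra. The principal classification theorem is due to Bousfield \cite{Bo94}, who showed that nullification with respect to a finite $p$-torsion suspension depends only on its chromatic type and its connectivity. Thus such a nullification is determined by a stable invariant together with low-dimensional information. Localizations with respect to Morava $K$-theories or Johnson--Wilson theories are not covered by this theorem. Since the telescope conjecture is false \cite{BHLS}, they cannot be reduced to it at heights greater than one; see~\cite{Bo01}.

Our starting point is a pair of formulas. For every map $f$ of pointed connected spaces, the comparison maps studied by Casacuberta, Ravent\'os and Tonks in \cite{CRT} yield natural equivalences
\begin{align}
\label{loop}
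L_f\Omega X&\simeq\Omega L_{\Sigma f}X,\\
\label{infloop}
L_f\Oi E&\simeq\Oi L_{\Si f}E
\end{align}
for all pointed spaces $X$ and all spectra~$E$ \cite[Corollaries 9.7 and~9.8]{CRT}. The first one is a theorem of Farjoun \cite[Theorem~3.A.1]{DF}, and the second one extends a theorem of Bousfield on nullifications~\cite{Bo96}. According to \eqref{infloop}, the effect of $L_f$ on infinite loop spaces is governed by a localization of spectra. One may ask how much more of $L_f$ is governed by it, and which localizations of spectra arise in this way. We answer both questions, for $H$-spaces and in high degrees, for two large classes of localizations.

Fix a prime~$p$. We call a map a \emph{virtual equivalence} if it induces isomorphisms of mod~$p$ homotopy groups in all sufficiently large degrees. The \emph{stabilization} $\Lambda_f$ of $L_f$ is the exact localization of $p$-local spectra that inverts the map $\Si f\wedge S/p$.

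\subsection{Localizations that annihilate a finite complex}

Suppose that each of $L_f$ and $L_{f'}$ annihilates some finite complex with nonzero reduced mod~$p$ homology. No finiteness condition is imposed on the maps $f$ and~$f'$. We show in Theorem~\ref{classification} that $\Lambda_f=\Lambda_{f'}$ if and only if the natural maps
\[
L_fX\longrightarrow L_{f\vee f'}X\longleftarrow L_{f'}X
\]
are virtual equivalences for every connected $H$-space~$X$. The same theorem describes the possible stabilizations. The essential condition is that their acyclic spectra be closed under $E\mapsto\Si\Oi(E\langle c\rangle)$ for large~$c$, where $E\langle c\rangle$ is the $c$-connected cover. For nullifications we obtain a statement with no restriction on degrees (Corollary~\ref{exact}), which extends Bousfield's classification to infinite complexes. Example~\ref{sharp} shows that the existence of a finite acyclic complex cannot be omitted from the hypotheses.

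\subsection{Localizations that commute with filtered colimits}

We say that $L_f$ is \emph{finitary} if it commutes with filtered homotopy colimits. Its stable counterpart is a smashing localization, that is, a functor $E\mapsto R\wedge E$ where $R$ is an idempotent ring spectrum. Our main result is Theorem~\ref{main}. It states that the stabilization of a finitary localization is smashing, that the comparison map
\[
L_fX\longrightarrow L_{R/p}X
\]
into the corresponding homological localization is a virtual equivalence for every connected $H$-space~$X$, and that \emph{every $p$-local idempotent ring spectrum $R$ with $R\wedge H\QQ\ne 0$ comes from a finitary localization of spaces}. Moreover,
\begin{equation}
\label{formula}
\Phi_jL_fX\simeq L_{T(j)}(R\wedge\Phi_jX)
\end{equation}
for all $j\ge 1$, where $\Phi_j$ is the Bousfield--Kuhn functor.

The existence statement is the difficult part. The finitary localization attached to $R$ is nullification with respect to an explicit infinite complex~$A$, and there is no formal reason why $A$-null spaces should be closed under filtered colimits. We deduce this in Theorem~\ref{recognition} from a description of $A$-null spaces in terms of their periodic homotopy. The proof passes from infinite loop spaces to odd spheres by means of the Goodwillie tower, and from spheres to arbitrary spaces by a compactness argument.

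\subsection{Chromatic localizations of spaces}

By the smash product theorem of Hopkins and Ravenel \cite{Ravenel}, our results apply to $R=L_nS$. We find that $\Phi_jZ$ is $K(j)$-local for \emph{every} $E(n)$-local or $K(n)$-local space $Z$ and $1\le j\le n$, and that
\[
\Phi_jL_{K(n)}X\simeq L_{K(j)}\Phi_jX
\]
for all connected $H$-spaces. Furthermore, $E(n)$-localization commutes in high degrees with filtered colimits of loop spaces, and $L_n$ can be computed by localizing each space of a sequential spectrum separately. For $n\ge 2$ we also obtain finitary localizations of spaces that are not generated by maps between finite complexes (Corollary~\ref{telescope}).

\subsection{Earlier work and scope}

We rely on Bousfield's theorem that localizations preserve fibre sequences of $H$-spaces up to small error terms \cite{Bo97}. We also use the observation, basic to the work of Bousfield and Kuhn \cite{Bo01,Ku08}, that suitable mapping spaces into a periodic space are infinite loop spaces. The argument with units in Proposition~\ref{units} is adapted from Ando--Hopkins--Rezk \cite[Theorem~4.11]{AHR}, and the input about spheres is the theorem of Arone--Mahowald~\cite{AM}. At height one, localizations of odd spheres and of $H$-spaces were studied in \cite{MT,Bo99b}. At greater heights, localizations and Morava $K$-theories of infinite loop spaces were determined under additional hypotheses by Bousfield \cite[Theorem~8.1]{Bo01}, Kuhn \cite{Ku06}, and Barkan--Heuts--Shi~\cite{BHS}.

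Our classification theorems do not describe low-dimensional homotopy groups. They concern $H$-spaces, although by \eqref{loop} they apply to $L_{\Sigma f}X$ for arbitrary~$X$. We do not identify the stabilization of unstable $T(n)$-localization; see Remark~\ref{question}.

\section{Localizations of $H$-spaces and periodic homotopy}
\label{background}

Here we fix notation and state the known results on which the article depends. Spaces are pointed, and limits, colimits, fibres and cofibres are homotopical. We only localize with respect to maps $f$ between connected spaces. A space $Z$ is \emph{$f$-local} if $\map_*(f,Z)$ is an equivalence, and \emph{$f$-acyclic} if $L_fZ\simeq *$, which happens if and only if $Z\to L_fZ$ is nullhomotopic. When $f$ is the map $A\to *$ we write $P_A$ for~$L_f$, and we call the local spaces \emph{$A$-null}. Localization $L_E$ of connected spaces with respect to a homology theory $E_*$ is of the form~$L_f$; see \cite[Chapter~1]{DF}.

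\emph{All $H$-spaces are assumed connected.} When a fibre or a mapping space is localized or is regarded as an $H$-space, we mean its basepoint component. Since $L_f$ preserves finite products, it preserves $H$-spaces and $H$-maps.

We write $\pi_i(Z;K)=[\Sigma^iK,Z]$. A space is \emph{virtually trivial} if its mod~$p$ homotopy groups vanish in large degrees, or equivalently if its homotopy groups are uniquely $p$-divisible in large degrees. A map is a virtual equivalence if and only if its fibre is virtually trivial. For a finite complex~$K$, the functor $\map_*(K,-)$ preserves virtual equivalences. The following is the part of the main theorem of \cite{Bo97} that we need.

\begin{theorem}[Bousfield]
\label{Bousfield}
Let $N\to X\to Y$ be a fibre sequence of connected $H$-spaces. For every~$f$, the natural map from $L_fN$ to the fibre of $L_fX\to L_fY$ is a virtual equivalence.
\end{theorem}

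\begin{lemma}
\label{Hspaces}
Let $L=L_f$ and let $X$ be an $H$-space.
\begin{itemize}
\item[{\rm (a)}] The map $L(X\langle r\rangle)\to LX$ is a virtual equivalence for all~$r$.
\item[{\rm (b)}] If $g\colon X\to Y$ is any $H$-map and $N$ is its fibre, then the map from $LN$ to the fibre of $Lg$ is a virtual equivalence.
\item[{\rm (c)}] The map $L\map_*(K,X)\to\map_*(K,LX)$ is a virtual equivalence for every finite complex~$K$.
\item[{\rm (d)}] If $X$ is virtually trivial, then so is~$LX$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\pi$ is abelian, then $LK(\pi,r)$ has at most two nonzero homotopy groups \cite{DF,CRTai}. Hence (a) follows by applying Theorem~\ref{Bousfield} to the fibre sequences $X\langle r\rangle\to X\langle r-1\rangle\to K(\pi_rX,r)$. The fibre of $X\langle1\rangle\to Y\langle1\rangle$ is connected and has the same $1$-connected cover as~$N$, so (b) follows from (a) and Theorem~\ref{Bousfield}.

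Repeated application of (b) to maps with trivial domain proves (c) for spheres. If $K=K'\cup e^{i+1}$, then $\map_*(K,X)$ is the fibre of an $H$-map $\map_*(K',X)\to\Omega^iX$, and (c) follows from (b) by induction on the number of cells.

In (d), we have $\map_*(M,X)\simeq *$ for a mod~$p$ Moore space $M$ of large dimension. By~(c), the space $\map_*(M,LX)$ is virtually trivial. Its homotopy groups are annihilated by~$p^2$, so they vanish in large degrees.
\end{proof}

We denote function spectra by $\DF(-,-)$, the dual of a finite complex $V$ by~$DV$, and the localizing subcategory generated by a spectrum $E$ by~$\Loc(E)$. A spectrum is \emph{$p$-torsion} if each element of its homotopy groups has order a power of~$p$.

Let $n\ge 0$. By the periodicity theorem \cite{HS}, for every sufficiently large $k\ge 3$ there are finite complexes and cofibre sequences
\begin{equation}
\label{tower}
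V_1=S^k\cup_pe^{k+1},\qquad
\Sigma^{d_j}V_j\stackrel{v_j}{\longrightarrow}V_j\longrightarrow V_{j+1}\qquad(1\le j\le n),
\end{equation}
where $V_j$ has type $j$ and $v_j$ is a $v_j$-self map of degree $d_j>0$. We take all these spaces and maps to be double suspensions. We are free to increase $k$ by suspending further. Let $T(j)=v_j^{-1}DV_j$ and $T(0)=H\QQ$, and let $\Lfin$ be localization of spectra with respect to $T(0)\vee\cdots\vee T(n)$. Its $p$-local acyclic spectra are those in $\Loc(\Si V_{n+1})$, and a $p$-local spectrum $E$ is $\Lfin$-local if and only if $DV_{n+1}\wedge E=0$. Every $p$-torsion spectrum that is bounded above is $\Lfin$-acyclic.

For a space~$Z$, the map $\map_*(V_j,Z)\to\Omega^{d_j}\map_*(V_j,Z)$ induced by $v_j$ defines a periodic spectrum $\phi_jZ$, whose homotopy groups are $v_j^{-1}\pi_*(Z;V_j)$. We use the following facts. For the first two see \cite[Theorem~1.1 and \S\S\,3--5]{Ku08}, and for the third one see \cite{Bo94,Bo01} or \cite[\S\,3]{BHS}.
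\begin{itemize}
\item[(P1)] The functor $\phi_j$ preserves fibre sequences and filtered colimits, and it inverts virtual equivalences. Moreover, $\phi_j\Oi E\simeq T(j)\wedge E$ for every spectrum~$E$.
\item[(P2)] The Bousfield--Kuhn functor $\Phi_j$ takes values in $T(j)$-local spectra, and $\phi_jZ\simeq DV_j\wedge\Phi_jZ\simeq T(j)\wedge\Phi_jZ$ naturally. For finite spectra $K$ of type at least $j$ there are isomorphisms $[K,\Phi_jZ]_*\cong v_j^{-1}\pi_*(Z;K)$, natural in~$K$.
\item[(P3)] The map $Z\to P_{V_{l+1}}Z$ induces an equivalence on $\phi_j$ for $1\le j\le l$.
\end{itemize}

\begin{lemma}
\label{descent}
Let $a\ge 0$ and $0\le j\le n$. Suppose that $\pi_i(Z;V_{n+1})=0$ for $i\ge a$ and that $\phi_lZ=0$ for $j<l\le n$. Then $\pi_i(Z;V_{j+1})=0$ for $i\ge a$. Furthermore:
\begin{itemize}
\item[{\rm (i)}] If $j\ge 1$, then the natural map $\map_*(\Sigma^{a+1}V_j,Z)\to\Oi\Sigma^{-a-1}\phi_jZ$ is an equivalence.
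\item[{\rm (ii)}] If $j=0$, then $Z$ is virtually trivial, and it is $W$-null for every $(k+a)$-connected space $W$ whose reduced homology is $p$-torsion.
\end{itemize}
\end{lemma}

\begin{proof}
If $\pi_i(Z;V_{l+1})=0$ for $i\ge a$, then \eqref{tower} shows that
\[
v_l^*\colon\pi_i(Z;V_l)\longrightarrow\pi_{i+d_l}(Z;V_l)
\]
is injective for $i\ge a$ and bijective for $i>a$. Hence $\pi_i(Z;V_l)\to\pi_i\phi_lZ$ has the same properties. This yields the first claim by downward induction, as well as~(i). If $j=0$, then $\pi_iZ$ is uniquely $p$-divisible for $i>k+a$, so $Z\langle k+a\rangle$ is $\ZZ[1/p]$-local. This implies~(ii).
\end{proof}

\section{Stabilizing a localization}
\label{stabilizing}

For a map $g$ of spaces, let $C_g$ be the cofibre of~$\Si g$. A spectrum $E$ satisfies $\DF(C_f,E)=0$ if and only if all the spaces $\Oi\Sigma^iE$ are $f$-local. It follows that $C_g\in\Loc(C_f)$ for every $f$-equivalence~$g$.

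\begin{defi}
The \emph{stabilization} of $L_f$ is the exact localization $\Lambda_f$ of $p$-local spectra whose class of acyclics is $\Loc(C_f/p)$. We say that $L_f$ \emph{has finite height} if some finite complex with nonzero reduced mod~$p$ homology is $f$-acyclic.
\end{defi}

Thus a $p$-local spectrum $E$ is $\Lambda_f$-local if and only if all the spaces of $E/p$ are $f$-local. Every $\Lambda_f$-acyclic spectrum is $p$-torsion.

The finite $p$-torsion spectra that are represented, after enough suspensions, by $f$-acyclic finite complexes form a thick subcategory. If $L_f$ has finite height, then this subcategory is nonzero, as one sees by smashing with a Moore space. By the thick subcategory theorem \cite{HS}, we can then choose $n$ and $k$ in \eqref{tower} so that $V_{n+1}$ is $f$-acyclic. We make such a choice in the next two results. Note that $\Si V_{n+1}$ is then $\Lambda_f$-acyclic, and hence so is every $p$-torsion spectrum that is bounded above.

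\begin{theorem}
\label{rigidity}
Suppose that $L_f$ has finite height. Let $g\colon X\to Y$ be an $H$-map between $f$-local $H$-spaces such that $C_g/p$ is $\Lambda_f$-acyclic. Then $g$ is a virtual equivalence. More precisely, it induces isomorphisms on $\pi_i(-;V_1)$ for all $i\ge 1$.
\end{theorem}

\begin{proof}
The fibre $N$ of $g$ is $f$-local, so $\pi_i(N;V_{n+1})=0$ for $i\ge 0$. By Lemma~\ref{descent}, it suffices to prove that $\phi_jN=0$ for $1\le j\le n$. Suppose otherwise, and let $j\le n$ be the largest index for which $G=\phi_jN$ is nonzero. Lemma~\ref{descent} yields an equivalence
\begin{equation}
\label{periodicspace}
\map_*(\Sigma V_j,N)\simeq\Oi\Sigma^{-1}G.
\end{equation}
The left-hand side is $f$-local. Since $G$ is periodic, each space of $G$ is an iterated loop space of \eqref{periodicspace}, and therefore $\DF(C_f,G)=0$. By our assumption on~$g$, we also have $\DF(C_g/p,G)=0$. By (P2), some power of $p$ annihilates the identity of~$G$, so $\DF(C_g,G)=0$. Thus the space \eqref{periodicspace} is $g$-local.

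We now localize with respect to~$g$. Since $L_gg$ is an equivalence, $L_gN$ is virtually trivial by Lemma~\ref{Hspaces}(b). Hence $L_g\map_*(\Sigma V_j,N)$ is virtually trivial by Lemma~\ref{Hspaces}(c). As \eqref{periodicspace} is $g$-local, it is itself virtually trivial. The homotopy groups of $G$ are periodic and annihilated by a power of~$p$, so $G=0$. This is a contradiction.
\end{proof}

\begin{proposition}
\label{infinite}
Suppose that $L_f$ has finite height and let $E$ be a $p$-local spectrum. Then
\begin{equation}
\label{phiinfinite}
\phi_jL_f\Oi E\simeq T(j)\wedge\Lambda_fE\qquad\text{for $1\le j\le n$.}
\end{equation}
If $E$ is $p$-torsion, then the following statements are equivalent:
\begin{itemize}
\item[{\rm (i)}] $E$ is $\Lambda_f$-acyclic.
\item[{\rm (ii)}] $\Oi(E\langle c\rangle)$ is $f$-acyclic for all $c\ge k$.
\item[{\rm (iii)}] $\Oi(E\langle c\rangle)$ is $f$-acyclic for some $c\ge 0$.
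\item[{\rm (iv)}] $L_f\Oi E$ is virtually trivial.
\end{itemize}
\end{proposition}

\begin{proof}
Let $E'=L_{\Si f}E$. By \eqref{infloop} and (P1), the left-hand side of \eqref{phiinfinite} is $T(j)\wedge E'$. We claim that $\Lfin E'$ is $\Lambda_f$-local. The fibre $U$ of $E'\to\Lfin E'$ satisfies $T(j)\wedge U=0$ for $1\le j\le n$, and $\pi_i(U;V_{n+1})\cong\pi_i(E';V_{n+1})=0$ for $i\ge 0$. By Lemma~\ref{descent} applied to~$\Oi U$, the spectrum $U/p$ is bounded above. Since $C_f$ is connective, $\DF(C_f,U/p)$ is bounded above as well. So is $\DF(C_f,E'/p)$, because $E'$ is $\Si f$-local. Consequently, $\DF(C_f,(\Lfin E')/p)$ is $p$-torsion and bounded above. It is also $\Lfin$-local, hence zero, which proves the claim.

The cofibres of $E\to E'$ and $E'\to\Lfin E'$ are $\Lambda_f$-acyclic mod~$p$. Therefore the induced map $\Lambda_fE\to\Lfin E'$ is an equivalence mod~$p$, and \eqref{phiinfinite} follows.

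Suppose that (i) holds and let $c\ge k$. Then $E\langle c\rangle$ is $\Lambda_f$-acyclic, since it differs from $E$ by a $p$-torsion spectrum that is bounded above. By \eqref{phiinfinite}, Lemma~\ref{descent}(ii) applies with $a=0$ to $L_f\Oi(E\langle c\rangle)$. It shows that the localization map of $\Oi(E\langle c\rangle)$ is nullhomotopic, and this proves~(ii). Clearly (ii) implies~(iii), and (iii) implies (iv) by Lemma~\ref{Hspaces}(a). If (iv) holds, then $T(j)\wedge\Lambda_fE=0$ for $1\le j\le n$ by \eqref{phiinfinite}. Since $\Lambda_fE$ is $p$-torsion and $\Lfin$-local, it is zero.
\end{proof}

\begin{defi}
We say that $L_f$ and $L_{f'}$ \emph{agree virtually on $H$-spaces} if both maps $L_fX\to L_{f\vee f'}X\leftarrow L_{f'}X$ are virtual equivalences for every $H$-space~$X$.

An exact localization of $p$-local spectra is \emph{admissible} if its class of acyclics is generated by a $p$-torsion spectrum, contains a nonzero finite spectrum, and has the property that for each acyclic $E$ the spectrum $\Si\Oi(E\langle c\rangle)$ is acyclic for all large~$c$.
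\end{defi}

\begin{theorem}
\label{classification}
Two localizations $L_f$ and $L_{f'}$ of finite height agree virtually on $H$-spaces if and only if $\Lambda_f=\Lambda_{f'}$. The stabilizations of localizations of finite height are precisely the admissible localizations of spectra.
\end{theorem}

\begin{proof}
For an $H$-space $X$, the natural map $g\colon L_fX\to L_{f\vee f'}X$ is an $H$-map between $f$-local $H$-spaces, and $C_g\in\Loc(C_f\vee C_{f'})$. If $\Lambda_f=\Lambda_{f'}$, then $g$ is a virtual equivalence by Theorem~\ref{rigidity}, and the same holds with $f$ and $f'$ exchanged. Conversely, if $L_f$ and $L_{f'}$ agree virtually on $H$-spaces, then $\Lambda_f$ and $\Lambda_{f'}$ have the same acyclics, by the equivalence of (i) and (iv) in Proposition~\ref{infinite}.

The implication (i) $\Rightarrow$ (ii) shows that $\Lambda_f$ is admissible. Now let $\Lambda$ be admissible, with class of acyclics $\Loc(E)$. Choose $n$ and $c\ge 1$ so that the suspension spectrum of
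\[
B=V_{n+1}\vee\Oi(E\langle c\rangle)
\]
is $\Lambda$-acyclic, and let $f$ be the map $B\to *$. Then $L_f$ has finite height and all $\Lambda_f$-acyclic spectra are $\Lambda$-acyclic. Moreover, $E$ is $\Lambda_f$-acyclic by the implication (iii) $\Rightarrow$~(i). Hence $\Lambda_f=\Lambda$.
\end{proof}

By Theorem~\ref{rigidity}, the range of degrees in which $L_fX$ and $L_{f'}X$ agree does not depend on~$X$. In the following situation the remaining degrees can also be controlled.

\begin{corollary}
\label{exact}
Let $A$ and $B$ be suspensions of connected spaces. Suppose that $A$ is $(c-1)$-connected with $p$-torsion reduced homology and $H^c(A;\FF_p)\ne 0$, and that $P_A$ has finite height. Then $P_AB\simeq *$ if and only if $B$ is $(c-1)$-connected and $\Si B\in\Loc(\Si A)$.
\end{corollary}

\begin{proof}
The conditions are necessary because the $(c-1)$st Postnikov section of $B$ is $A$-null and $\Si$ sends $A$-acyclic spaces into $\Loc(\Si A)$.

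For the converse, write $A=\Sigma A'$ and $Z=P_AB$. Then $\Omega Z\simeq P_{A'}\Omega B$ by~\eqref{loop}. The James splitting shows that $\Si\Omega B\in\Loc(\Si B)$, and hence $\Si\Omega Z\in\Loc(\Si A')$. By Theorem~\ref{rigidity} applied to $\Omega Z\to *$, the space $Z$ is virtually trivial. It is simply connected with $p$-torsion reduced homology, so it has only finitely many nonzero homotopy groups. If the last one were $\pi_qZ$ with $q\ge c$, then
\[
[\Sigma^{q-c}A,Z]\cong\Hom(H_cA,\pi_qZ)\ne 0,
\]
which is impossible as $Z$ is $A$-null. Thus $\pi_qZ=0$ for $q\ge c$, and $B\to Z$ is nullhomotopic.
\end{proof}

\begin{ex}
\label{sharp}
The finite height assumption in Theorem~\ref{classification} is needed. Let $f$ be the map $B\ZZ/p\to *$. By \eqref{infloop}, the space $\Oi\Si B\ZZ/p$ is $f$-acyclic. By the Kahn--Priddy theorem \cite{KP}, it has $\Oi(S_{(p)}\langle0\rangle)$ as a retract. Using \eqref{infloop} again, we find that $S_{(p)}\langle0\rangle$ and $H\ZZ/p$ lie in $\Loc(C_f)$, and hence so does~$S/p$. Therefore $\Lambda_f$ is rationalization, which is also the stabilization of~$P_{V_1}$. However, $P_{V_1}S^3$ is virtually trivial, whereas $L_fS^3\simeq S^3$ by Miller's theorem~\cite{Miller}.
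\end{ex}

\section{Destabilizing smashing localizations}
\label{destabilizing}

By an \emph{idempotent ring} we will mean the localization $R$ of $S_{(p)}$ under a smashing localization of $p$-local spectra that does not annihilate~$H\QQ$. It is an $E_\infty$-ring. The fibre $C$ of $S_{(p)}\to R$ is $p$-torsion, and $\Loc(C)$ is the class of $p$-local $R$-acyclic spectra. A $p$-local spectrum $E$ is $R$-local if and only if $C\wedge E=0$, so $R$-local spectra are closed under colimits. The next fact is a standard consequence of the nilpotence theorem.

\begin{lemma}
\label{dichotomy}
If $R$ is an idempotent ring other than $S_{(p)}$, then $R\wedge V_{n+1}=0$ for all sufficiently large~$n$.
\end{lemma}

\begin{proof}
If $R\wedge H\FF_p\ne 0$, then $H\FF_p$ is $R$-local. Hence so is $S/p$, which is the limit of its Postnikov tower. Then $C/p=0$ and therefore $C=0$, contrary to our assumption. Thus $R\wedge H\FF_p=0$. Since $H\FF_p$ is the colimit of the spectra $P(m)=BP/(p,v_1,\dots,v_{m-1})$, the unit map $S\to R\wedge P(m)$ is null for some $m\ge 1$, so $R\wedge K(l)=0$ for $l\ge m$. For $n+1\ge m$, the ring spectrum $R\wedge V_{n+1}\wedge DV_{n+1}$ is then $K(l)$-acyclic for $0\le l\le\infty$, and it vanishes by \cite[Theorem~3]{HS}.
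\end{proof}

For the rest of this section we fix an idempotent ring $R\ne S_{(p)}$ and complexes \eqref{tower} with $R\wedge V_{n+1}=0$. Then $R\wedge DV_{n+1}=0$ as well, and every $p$-torsion spectrum that is bounded above is $R$-acyclic.

\begin{lemma}
\label{criterion}
Let $E$ be the spectrum associated with a sequence of spaces $Y_m$ and maps $Y_m\to\Omega Y_{m+1}$. Suppose that $E$ is $p$-local and that, for infinitely many~$m$, the space $Y_m$ is $\Sigma V_{n+1}$-null and $\phi_jY_m$ is $R$-local for $1\le j\le n$. Then $E$ is $R$-local.
\end{lemma}

\begin{proof}
We have $\pi_i(E;V_{n+1})=\colim_m\pi_{i+m}(Y_m;V_{n+1})=0$ for all $i\in\ZZ$, so $C\wedge E$ is $\Lfin$-local. By~(P1), the spectrum $T(j)\wedge E\simeq\colim_m\Sigma^{-m}\phi_jY_m$ is $R$-local for $1\le j\le n$. Hence the $p$-torsion spectrum $C\wedge E$ is also $\Lfin$-acyclic, so it is zero.
\end{proof}

For $R=L_nS$, the bound on the spectrum $C\wedge G$ in the next proof is due, in a sharper form, to Ando--Hopkins--Rezk \cite[Theorem~4.11]{AHR}.

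\begin{proposition}
\label{units}
If $E$ is a $k$-connected $p$-local spectrum with $R\wedge E=0$, then $R\wedge\Si\Oi E=0$. Hence localization with respect to $R$ is admissible.
\end{proposition}

\begin{proof}
Let $R'$ be an $E_\infty$-algebra over~$R$ and let $G=(gl_1R')\langle1\rangle$. There is an equivalence of spaces $\Oi G\simeq\Oi(R'\langle1\rangle)$. By~(P1), the spectrum $T(j)\wedge G\simeq T(j)\wedge R'$ is $R$-local, so $T(j)\wedge C\wedge G=0$ for $1\le j\le n$. Moreover, for $i\ge 0$,
\[
\pi_i(C\wedge G;V_{n+1})\cong\pi_i(G;V_{n+1})\cong\pi_i(R';V_{n+1})=0.
\]
By Lemma~\ref{descent}, $\pi_i(C\wedge G;V_1)=0$ for $i\ge 0$. Since $C\wedge G$ is $p$-torsion, its homotopy groups vanish in degrees $\ge k$. As $E$ is $R$-acyclic and $k$-connected, we obtain
\[
\map(E,gl_1R')\simeq\map(E,G)\simeq\map(E,C\wedge G)\simeq *.
\]
The functor $\Si_+\Oi$ is left adjoint to $gl_1$ \cite{ABGHR}, so $R\wedge\Si_+\Oi E$ corepresents the functor $R'\mapsto\map(E,gl_1R')$ on $E_\infty$-algebras over~$R$. It is therefore an initial object, which proves the first claim. The second claim follows since connected covers of $p$-local $R$-acyclic spectra are $R$-acyclic.
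\end{proof}

We now define
\begin{equation}
\label{theA}
B=V_{n+1}\vee\Oi(C\langle k\rangle),\qquad A=\Sigma B.
\end{equation}
By Proposition~\ref{units} and the proof of Theorem~\ref{classification}, the stabilization of $P_B$ is $R\wedge-$, that is, $\Loc(\Si B)=\Loc(C)$. Hence $P_A$ has the same stabilization. Our aim is to describe the $A$-null spaces, and we begin with spheres. Let $Y_m=P_AS^m_{(p)}$ for $m\ge 3$. Since $\Omega Y_{m+1}$ is $A$-null, the map $S^m_{(p)}\to\Omega Y_{m+1}$ extends over~$Y_m$. Let $Y$ be the resulting spectrum, which receives a map from~$S_{(p)}$.

\begin{proposition}
\label{spheres}
There is an equivalence $Y\simeq R$ under $S_{(p)}$.
\end{proposition}

\begin{proof}
The cofibre of $S_{(p)}\to Y$ lies in $\Loc(\Si A)=\Loc(C)$. Hence $Y$ is $p$-local and it remains to show that it is $R$-local. By \eqref{loop}, we have $\Omega Y_m\simeq P_B\Omega S^m_{(p)}$. In view of Lemma~\ref{criterion}, it is enough to prove that $\phi_jP_B\Omega S^m_{(p)}$ is $R$-local for $m$ odd and $1\le j\le n$.

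Consider the $p$-local Goodwillie tower of the identity, evaluated at~$S^m$:
\[
S^m_{(p)}\longrightarrow T_{p^n}\longrightarrow\cdots\longrightarrow T_1\longrightarrow T_0=*.
\]
The fibre of $T_i\to T_{i-1}$ is $\Oi D_i$ for a $p$-local spectrum~$D_i$. By Lemma~\ref{Hspaces}(b) and~(P1), there are fibre sequences
\[
\phi_jP_B\Oi\Sigma^{-1}D_i\longrightarrow\phi_jP_B\Omega T_i\longrightarrow\phi_jP_B\Omega T_{i-1}.
\]
By \eqref{phiinfinite}, the first term is $T(j)\wedge R\wedge\Sigma^{-1}D_i$, which is $R$-local. It follows inductively that $\phi_jP_B\Omega T_{p^n}$ is $R$-local.

Let $N$ be the fibre of $\Omega S^m_{(p)}\to\Omega T_{p^n}$. Arone and Mahowald \cite{AM} proved that, for $m$ odd, the map $S^m_{(p)}\to T_{p^n}$ induces isomorphisms of $v_j$-periodic homotopy groups for all $j\le n$. Thus $\phi_jN=0$ for $1\le j\le n$. By (P3) and Lemma~\ref{descent}, the $H$-space $P_{V_{n+1}}N$ is virtually trivial. Hence so is $P_BN\simeq P_BP_{V_{n+1}}N$, by Lemma~\ref{Hspaces}(d). One more application of Lemma~\ref{Hspaces}(b) yields $\phi_jP_B\Omega S^m_{(p)}\simeq\phi_jP_B\Omega T_{p^n}$.
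\end{proof}

\begin{lemma}
\label{vanishing}
Let $g\colon K\to K'$ be a map of finite complexes with $p$-torsion reduced homology, and suppose that the composite $\Si K\to\Si K'\to R\wedge K'$ is null. Then, for all sufficiently large~$m$, the homomorphism $g^*\colon\pi_m(Z;K')\to\pi_m(Z;K)$ is zero for every $A$-null space~$Z$.
\end{lemma}

\begin{proof}
Since $K$ is finite, Proposition~\ref{spheres} gives
\[
[\Si K,R\wedge K']\cong\colim_m\,[S^m\wedge K,Y_m\wedge K'].
\]
Hence the composite $S^m\wedge K\to S^m\wedge K'\to Y_m\wedge K'$ is nullhomotopic for large~$m$. The second map is a $P_A$-equivalence, because $S^m\wedge K'\simeq S^m_{(p)}\wedge K'$. Therefore every map $S^m\wedge K'\to Z$ extends over $Y_m\wedge K'$, and its restriction to $S^m\wedge K$ is nullhomotopic.
\end{proof}

\begin{proposition}
\label{locality}
If $Z$ is any $A$-null space, then $\phi_jZ$ is $R$-local for $1\le j\le n$.
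\end{proposition}

\begin{proof}
Let $G=\Phi_jZ$. Call a map $g\colon K\to K'$ between finite spectra of type at least $j$ \emph{negligible} if $K\to R\wedge K'$ is null. A negligible map induces zero on $[-,E]$ for every $R$-local spectrum~$E$. By Lemma~\ref{vanishing} and~(P2), it also induces zero on $[-,G]$.

Let $K$ be finite of type at least~$j$. We observe that every map $x\colon K\to C\wedge G$ factors through a negligible map out of~$K$. Indeed, $DK\wedge C\wedge G$ is a filtered colimit of finite $p$-local spectra and it is $R$-acyclic. Hence the adjunct of $x$ factors through a map $e\colon S_{(p)}\to J$ with $J$ finite and $S_{(p)}\to R\wedge J$ null. Then $x$ factors through the negligible map $K\wedge e$.

Applying this twice, write $x=x'\circ g$ and $x'=x''\circ g'$ with $g$ and $g'$ negligible. Consider the fibre sequence
\[
\Sigma^{-1}R\wedge G\longrightarrow C\wedge G\longrightarrow G.
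\]
The image of $x'$ in $G$ is null since it factors through~$g'$. Thus $x'$ lifts to $\Sigma^{-1}R\wedge G$, and the composite of this lift with $g$ is null. Consequently $x=0$. Letting $K$ range over all shifts of $\Si V_j$, we conclude that $C\wedge\phi_jZ\simeq DV_j\wedge C\wedge G=0$.
\end{proof}

The next result adapts arguments of Bousfield \cite{Bo97,Bo01}. Its analogue for $T(j)$-equivalences is proved in~\cite{BHS}.

\begin{proposition}
\label{equivalences}
Let $1\le j\le n$. If an $H$-map $g\colon X\to X'$ induces an isomorphism in homology with coefficients in $R\wedge T(j)$, then $R\wedge\phi_jg$ is an equivalence.
\end{proposition}

\begin{proof}
Let $E=R\wedge T(j)$ and choose $f$ with $L_f=L_E$. Since $V_{j+1}$ is $E$-acyclic, we may assume by (P3) that $X$ and $X'$ are $V_{j+1}$-null. Then $\map_*(\Sigma V_j,g)\simeq\Oi h$ with $h=\Sigma^{-1}\phi_jg$, by Lemma~\ref{descent}(i) with $j$ in place of~$n$. As $L_fg$ is an equivalence, $L_f\Oi h$ is a virtual equivalence by Lemma~\ref{Hspaces}(c). By \eqref{infloop} and~(P1), the map $L_{\Si f}h$ is a $T(j)$-equivalence. All $\Si f$-equivalences are $E$-equivalences, so $h$ is an $E$-equivalence.

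Let $U$ be the cofibre of $\Phi_jg$. By~(P2), we have shown that $R\wedge DV_j\wedge DV_j\wedge U=0$. Since $DV_j$ is a retract of $DV_j\wedge V_j\wedge DV_j$, it follows that $R\wedge DV_j\wedge U=0$, as claimed.
\end{proof}

\begin{theorem}
\label{recognition}
Let $A$ be as in \eqref{theA}. A connected space $Z$ is $A$-null if and only if it is $\Sigma V_{n+1}$-null and $\phi_jZ$ is $R$-local for $1\le j\le n$. Consequently, the $A$-null spaces are closed under filtered colimits.
\end{theorem}

\begin{proof}
The conditions are necessary by Proposition~\ref{locality}. Suppose that they hold, and let $N$ be the fibre of $Z\to P_AZ$. By \eqref{loop}, the map $\Omega Z\to\Omega P_AZ$ is a $P_B$-equivalence on basepoint components, and hence an $R$-equivalence. By Proposition~\ref{equivalences}, the map $\phi_jZ\to\phi_jP_AZ$ is an $R$-equivalence for $1\le j\le n$. Its domain and codomain are $R$-local, so $\phi_jN=0$.

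Since $N$ is $\Sigma V_{n+1}$-null, Lemma~\ref{descent}(ii) applies with $a=1$ and $W=\Sigma\Oi(C\langle k\rangle)$. Thus $N$ is $A$-null. As $P_AZ$ is also $A$-null, so is~$Z$. The last assertion holds because $V_{n+1}$ is finite, $\phi_j$ preserves filtered colimits, and $R$-local spectra are closed under colimits.
\end{proof}

\section{Localizations commuting with filtered colimits}
\label{finitary}

A localization $L_f$ of pointed connected spaces is finitary if and only if the $f$-local spaces are closed under filtered colimits. This is the case if $f$ is a wedge of maps between finite complexes, and Theorem~\ref{recognition} provides further examples. No assumption on height is made in the following classification.

\begin{theorem}
\label{main}
Let $L_f$ be a finitary localization.
\begin{itemize}
\item[{\rm (a)}] The stabilization $\Lambda_f$ is smashing, so that $R=\Lambda_fS_{(p)}$ is an idempotent ring.
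\item[{\rm (b)}] For every $H$-space $X$, the natural map $L_fX\to L_{R/p}X$ is a virtual equivalence, and
$\Phi_jL_fX\simeq L_{T(j)}(R\wedge\Phi_jX)$ for all $j\ge 1$.
\item[{\rm (c)}] Another finitary localization agrees virtually with $L_f$ on $H$-spaces if and only if it has the same idempotent ring.
\end{itemize}
Moreover, every idempotent ring arises from a finitary localization.
\end{theorem}

\begin{proof}
The condition that all the spaces of $E/p$ be $f$-local is preserved by filtered colimits in~$E$. Hence $\Lambda_f$-local spectra are closed under coproducts, that is, $\Lambda_f$ is smashing. It does not annihilate~$H\QQ$, and (a) follows. Since $f$ is an $R/p$-equivalence, $L_{R/p}X$ is $f$-local, which yields the natural map in~(b).

If $R=S_{(p)}$, then $f$ is a mod~$p$ homology equivalence. The maps $X\to L_fX\to L_{R/p}X$ are then mod~$p$ homology equivalences of $H$-spaces, hence virtual equivalences, and (b) holds.

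Suppose now that $R\ne S_{(p)}$. Given~$j$, use Lemma~\ref{dichotomy} to choose $n\ge j$ such that $V=V_{n+1}$ is $R$-acyclic. We first prove that $L_f$ has finite height. Let $E$ be the spectrum associated with the spaces $L_f\Sigma^mV$. Each space of $E$ is a sequential colimit of $f$-local spaces, so $\DF(C_f,E)=0$. Since $\Si V\in\Loc(C_f)$, the canonical map $\Si V\to E$ is null. As $V$ is finite, $\Sigma^mV\to L_f\Sigma^mV$ is nullhomotopic for some~$m$, and so $\Sigma^mV$ is $f$-acyclic.

The map $L_fX\to L_{R/p}X$ is an $H$-map between $f$-local $H$-spaces and an $R/p$-equivalence. By Theorem~\ref{rigidity}, it is a virtual equivalence. The space $Z=L_{R/p}X$ is $A$-null, where $A$ is the $R$-acyclic space \eqref{theA}. By Propositions \ref{equivalences} and~\ref{locality}, both maps in
\[
R\wedge\Phi_jX\longrightarrow R\wedge\Phi_jZ\longleftarrow\Phi_jZ
\]
are $T(j)$-equivalences. Since $\Phi_jZ\simeq\Phi_jL_fX$ is $T(j)$-local, this proves~(b).

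For (c), let $L_{f'}$ be finitary with idempotent ring~$R'$. If neither $R$ nor $R'$ is $S_{(p)}$, then both localizations have finite height and Theorem~\ref{classification} applies. If $R=R'=S_{(p)}$, then $f\vee f'$ is a mod~$p$ homology equivalence, so the two localizations agree virtually on $H$-spaces. Finally, suppose that $R'=S_{(p)}\ne R$, and let $X=\Oi\Si\Sigma^mV$ with $\Sigma^mV$ as above. Then $L_fX\simeq *$ by \eqref{infloop}. However, $L_{f'}X$ has the mod~$p$ homotopy groups of~$X$, and $X$ is not virtually trivial since $T(n+1)\wedge V\ne 0$. Thus the two localizations do not agree.

For the last assertion, the ring $S_{(p)}$ arises from the identity functor. Any other idempotent ring arises from the nullification $P_A$ given by \eqref{theA}, which is finitary by Theorem~\ref{recognition}.
\end{proof}

We next record what this implies for homological localizations.

\begin{corollary}
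\label{homological}
Let $R\ne S_{(p)}$ be an idempotent ring.
\begin{itemize}
\item[{\rm (i)}] For every $R$-local space $Z$ and all $j\ge 1$, the natural map from $\Phi_jZ$ to $L_{T(j)}(R\wedge\Phi_jZ)$ is an equivalence.
\item[{\rm (ii)}] For every filtered diagram $\{X_\alpha\}$ of simply connected spaces, the map
\[
\colim_\alpha L_R\Omega X_\alpha\longrightarrow L_R\big(\colim_\alpha\Omega X_\alpha\big)
\]
is a virtual equivalence.
\item[{\rm (iii)}] If $E$ is the spectrum associated with connected spaces $X_m$ and maps $X_m\to\Omega X_{m+1}$, then the spectrum associated with the spaces $L_RX_m$ is $R\wedge E$.
\end{itemize}
\end{corollary}

\begin{proof}
Choose $n$ with $R\wedge V_{n+1}=0$, taking $n\ge j$ in part~(i). Every $R$-local space is $A$-null, so (i) follows from Proposition~\ref{locality} and~(P2).

The map in (ii) is an $R$-equivalence, and it is a loop map by~\eqref{loop}. Its domain is $A$-null by Theorem~\ref{recognition}, and so is its codomain. Hence Theorem~\ref{rigidity} applies to it, with $L_f=P_A$.

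In (iii), the structure maps extend over the spaces $L_RX_m$ because $\Omega L_RX_{m+1}$ is $R$-local. The associated spectrum is $p$-local and receives an $R$-equivalence from~$E$. It is $R$-local by Lemma~\ref{criterion} and Proposition~\ref{locality}.
\end{proof}

\begin{ex}
\label{chromatic}
Let $R=L_nS$ with $n\ge 1$, which is an idempotent ring by the smash product theorem~\cite{Ravenel}. Then $L_R=L_{E(n)}$ on spaces. The Bousfield class of $R/p$ is that of $K(1)\vee\cdots\vee K(n)$. Every $K(n)$-equivalence of spaces is a $K(j)$-equivalence for $1\le j\le n$ by \cite[Theorem~1.1]{Bo99a}, so $L_{R/p}=L_{K(n)}$ on spaces. Moreover, $L_{T(j)}L_n\simeq L_{K(j)}$ for $1\le j\le n$.

Corollary~\ref{homological} now says that $\Phi_jZ$ is $K(j)$-local for every $E(n)$-local space $Z$ and $1\le j\le n$. In particular this holds for every $K(n)$-local space. It also gives
\[
\colim_m\,\Omega^mL_{E(n)}\Sigma^mW\simeq\Oi L_n\Si W
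\]
for every pointed space~$W$. Theorem~\ref{main} yields
\[
\Phi_jL_{K(n)}X\simeq L_{K(j)}\Phi_jX\qquad(1\le j\le n)
\]
for every $H$-space~$X$. Thus unstable $K(n)$-localization replaces the telescopic homotopy of an $H$-space with its $K(j)$-local version at each of the heights $1,\dots,n$.
\end{ex}

\begin{corollary}
\label{telescope}
Let $n\ge 2$ and let $A$ be the space \eqref{theA} for $R=L_nS$. Then $P_A$ commutes with filtered colimits of pointed connected spaces, but it is not a localization with respect to any set of maps between finite connected complexes. It does not even agree virtually on $H$-spaces with such a localization.
\end{corollary}

\begin{proof}
Suppose that $P_A$ agrees virtually on $H$-spaces with $L_f$, where $f$ is a wedge of maps between finite complexes. Then $\Lambda_f=L_n$ by Theorem~\ref{main}(c). Hence the $p$-local $E(n)$-acyclic spectra are generated by finite spectra, that is, $L_n=\Lfin$. This is false for $n\ge 2$ by the theorem of Burklund--Hahn--Levy--Schlank~\cite{BHLS}.
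\end{proof}

\begin{obs}
\label{question}
Unstable $T(n)$-localization has finite height, so Theorem~\ref{classification} applies to it. Its stabilization equals $\Lfin$ if and only if every $T(n)$-equivalence of spaces is a $T(j)$-equivalence for $0<j<n$. Whether this holds is Question~2 in~\cite{BHS}, which our results do not decide.
\end{obs}

\end{document}
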